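# Three-dimensional adaptive evolution of nonlinear gravitational waves with guaranteed error and nearly minimal cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptive mesh refinement should bring large savings when gravitational waves cross a domain of size $L$ much greater than their wavelength $\lambda$. We prove that it does, for the nonlinear Einstein equations in harmonic gauge and a mesh chosen by the computed solution itself. A flagged block stays refined for a set time, and its tolerance is doubled. With this rule, weak nonlinear Teukolsky pulses, and a general class of solutions with finitely many thin fronts, are evolved with error $(\lambda/L)^M$ in at most $(L/\lambda)^{3+\eta}$ operations, for any fixed $M,\eta>0$ and large $L/\lambda$. A unigrid run needs at least of order $(L/\lambda)^4$ operations, and the exponent 3 cannot be lowered for this class.

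---

The ground-based gravitational wave observatories have now recorded hundreds of compact binary mergers. LISA and the next generation of ground-based instruments will demand considerably more accurate waveforms [1]. These waveforms come from three-dimensional solutions of the Einstein equations, so it is important to know both the error of such calculations and how their cost grows.

The central difficulty is the range of scales. Adaptive mesh refinement (AMR) addresses it by using fine cells only where the computed solution appears to need them. However, errors committed at the refinement tolerance accumulate over many steps, until they exceed that tolerance and trigger further refinement. Raising the tolerance increases the errors in turn. In general relativity there is the further complication that signal and noise travel along light cones that are part of the unknown.

The AMR method of Berger and Oliger [2] was brought to relativity by Choptuik [3]. New et al. [4] evolved weak Teukolsky waves [5] in 3-D with two levels, and observed that the result tracked a fine unigrid run. Their savings were modest, and reflected waves kept triggering refinement, but they expected substantial gains for $\lambda\ll L$. Interface conditions and stability were subsequently studied in Refs. [6,7], and refinement criteria in Refs. [8,9]. Black et al. [1] limit refinement on spurious reflections by prescribing a tolerance that varies with causal position; this is the closest precursor of our criterion. On the rigorous side, Cohen et al. [10] bounded the error of Harten's multiresolution approach [11] for conservation laws, and Grote et al. [12] based an adaptive method for the linear wave equation on a posteriori estimates. Optimal complexity is known for elliptic problems [13] and for adaptive time stepping of ordinary differential equations [14]. We know of no published proof that solution-driven AMR for the Einstein equations is both accurate and asymptotically cheaper than a unigrid run.

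We have obtained such a proof. The algorithm is explicit and Cartesian, regrids at every step, and is told neither the position nor the width of the wavefronts. It establishes the savings anticipated in Ref. [4], with an essentially optimal exponent and with all nonlinear terms retained. The result is analytic, and no simulations are reported.

We set $L=1$ and $n=1/\lambda$, and work in a periodic unit box for $0\le t\le T\le1$. In harmonic gauge the vacuum equations state that $g^{\mu\nu}\partial_\mu\partial_\nu g$ is quadratic in first derivatives of $g$. They can be put in symmetric hyperbolic form [15], and we use the following version. With lapse $\alpha$, shift $\beta$ and 3-metric $\gamma$, define
$$E_0=\alpha^{-1}(\partial_t-\beta^k\partial_k),\qquad E_i=(\gamma^{-1/2})^{ik}\partial_k ,$$
and let $P_0=E_0g$ and $P_i=E_ig$, component by component. Then $E_0P_0-\sum_iE_iP_i$ and $E_0P_i-E_iP_0$ are quadratic in $P$, with coefficients depending on $g$. Multiplying by $\alpha$, we find that $u=(g,P)$ obeys
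$$\partial_tu=S^i(u)\,\partial_iu+Q(u),\tag{1}$$
with symmetric matrices $S^i$. Our results hold for any such system whose coefficients are smooth near a compact set $U$ containing the values of $u$.

We consider solutions with no structure below the scale $\lambda$ and with at most logarithmic accumulated steepness:
$$|\partial^ku|\le C_k\lambda^{-k},\qquad \int_0^T\|\partial u\|_\infty\,dt\le\Gamma\log n .\tag{2}$$
Here $\partial$ denotes spatial derivatives. The metric need not be close to flat.

Let $c(t,x,\xi)$ be the largest eigenvalue of $S^i(u)\xi_i$. We say that $u$ has *$G$ fronts of width $H$*, where $\lambda\le H\le1$, if there are Lipschitz functions $\varphi_1,\dots,\varphi_G$ such that, almost everywhere,
$$\partial_t\varphi_a\ge c(t,x,\nabla\varphi_a),\qquad \partial_t\varphi_a\ge 1/C,\qquad|\nabla\varphi_a|\le C,\tag{3}$$
and
$$|\partial^ku|\le C_k\,\delta^{-k}\quad\text{wherever}\quad\delta\equiv\min_a|\varphi_a|\ge H .\tag{4}$$
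For the Einstein equations $c=\beta\cdot\xi+\alpha|\xi|_\gamma$, so the first inequality in (3) says that $\varphi_a$ never decreases along a causal curve of $g$. The fronts may cross and may have corners. Every solution has a front of width 1, given by $\varphi=t/2$.

Nonlinear Teukolsky waves provide a basic example, with $G=\Gamma=1$ and $H=\lambda$. In this paragraph only, lengths are measured in units of $\lambda$ and $\partial$ includes $\partial_t$. Take the time symmetric Teukolsky 3-metric of amplitude $A$, solve the Hamiltonian constraint for a conformal factor, and impose the harmonic gauge condition initially. The deviation $h$ from flat space then satisfies $|\partial^kh|\le C_kA(1+r)^{-1-k}$ at $t=0$. We cut these data off between $r=n/5$ and $r=n/4$ and evolve to $t=n/20$. The solution fits in the box, and is an exact vacuum metric for $r<n/10$.

To estimate it we use Klainerman's method [16]. Let $Z$ range over translations, rotations, boosts and scaling, and let $\mathcal E$ be an energy equivalent to $\sum_{|I|\le N}\|\partial Z^Ih\|_{L^2}$, with $N\ge 8$. Initially $\mathcal E\le CA$. Commuting $Z^I$ through the equation produces terms that are at least quadratic, with at most one factor of high order. If that factor is a differentiated $Z^Ih$, we bound it in $L^2$ and the others in $L^\infty$. If it is undifferentiated, we bound it in $L^6$ and a differentiated factor in $L^3$. The Sobolev inequalities give $d\mathcal E/dt\le C\mathcal E^2$. Hence $\mathcal E\le CA$ for $t\le n$, provided that $A\le c_0/n$ with $c_0$ small depending on $N$. The Klainerman–Sobolev inequality $(1+t)|f|\le C\sum_{|I|\le2}\|Z^If\|_{L^2}$, and the bound $(1+|t-r|)^k|\partial^kf|\le C\sum_{|I|\le k}|Z^If|$, then yield
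$$|h|\le CA,\qquad|\partial^{k+1}h|\le CA\,(1+t)^{-1}(1+|t-r|)^{-k}\qquad(k\le N-2).$$
Returning to the units $L=1$, we see that $P$ is bounded and $\|\partial u\|_\infty\le Cc_0/(\lambda+t)$. For small $c_0$, conditions (2)–(4) therefore hold to any prescribed order $k$, with $\varphi=(1+CA)t-r$.

Our AMR scheme has $J$ levels. Its refinement ratio $K$ is the smallest multiple of 3 with $K^{J-1}\ge n$. Blocks of level $j=1,\dots,J$ are the cubes of side $b_j=K^{-j}$ that tile the box, and $B^+$ denotes the cube of side $3b_j$ concentric with a block $B$. Every level 1 block is active, and a finer block is active while its parent is refined. Each point is covered by cells of side $b_{j+2}$, where $j$ is the highest level of an active block whose $B^+$ contains that point. The stored solution $z$ is a polynomial of degree $m$ in each coordinate on each cell. Initially it interpolates the data on the finest uniform mesh. As in Ref. [4], one timestep is used everywhere; we take $\tau=b_{J+2}$.

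Fine structure is removed by a localized exponential filter, in the spirit of Kreiss–Oliger dissipation [17]. Let $0\le\chi_B\le1$ be a rescaled copy of a fixed smooth cutoff, equal to 1 on $B$ and supported in $B^+$. We define
$$\mathcal F_Bz=z-\chi_B(1-\Phi_j)(\chi_Bz),\qquad\Phi_j=\exp(-b_{j+1}^{2m}D),\qquad D=\sum_i(-\partial_i^2)^m .\tag{5}$$
The operator $\Phi_j$ acts on $\mathbb R^3$ by convolution with a Schwartz kernel of width $b_{j+1}$. It satisfies $0\le\Phi_j\le1$ on $L^2$, whose norm we write as $\|\cdot\|$.

The refinement criterion depends on a trial width $\ell$, through $s_j=\ell+b_{j-1}$. Each block carries its own tolerance $\theta_B$, equal to $\theta_0$ when the block is created. A step begins with a sweep through the active blocks, from coarse to fine. Within a level, the blocks are taken in 27 classes according to their indices modulo 3. For $j<J$ the rules are as follows.

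1. If $B$ was flagged less than a time $Ks_j$ ago, it stays refined.
2. Otherwise $B$ is tested. If $\|\mathcal F_Bz-z\|>\theta_B$, then $B$ is flagged and refined, and $\theta_B$ is doubled.
3. If the tested block is not flagged, $z$ is replaced by $\mathcal F_Bz$ and the descendants of $B$ are discarded.

Active blocks of level $J$ are always filtered. Call the result of the sweep $v$. As in the Lax–Wendroff method, we form the Taylor polynomial $V$ of degree $m$ in time for Eq. (1) with data $v$. The new $z$ interpolates $V(t+\tau)$ on the new mesh.

The first run uses $\ell=\lambda$. If a tolerance ever exceeds a ceiling $\theta_{\max}$, the run is abandoned and restarted with $\ell$ doubled. We count each real arithmetic operation, and each evaluation of the data or of a fixed function, as one operation.

**Theorem.** *Fix the system (1), the set $U$, and $\eta,M,\Gamma,G$. One can choose $J$ and $m$, and powers $\theta_0,\theta_{\max}$ of $K$, so that the following holds for all sufficiently large $n$ and every solution obeying (2).*

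*(a) Any run that reaches time $T$ has error at most $n^{-M}$ in the maximum norm, at every step.*

*(b) If the solution has $G$ fronts of width $H$, the algorithm reaches time $T$ after at most $Hn^{4+\eta}$ operations, restarts included.*

*The threshold for $n$ depends only on the fixed quantities and on the constants in (2)–(4) with $k\le2m$.*

Thin pulses, $H=\lambda$, thus cost $n^{3+\eta}$. In the proof, $C$ may depend on everything listed in the theorem, including $m$, but not on $n$, $H$ or $\ell$. We take $K$ large throughout.

We begin with the errors of a single step, assuming that $z$ is bounded by a fixed constant at its start. Each $\mathcal F_B$ is bounded in the maximum norm, and filters in one class do not overlap. All intermediate functions in the sweep are therefore bounded as well. Now
$$\mathcal F_Bz=(1-\chi_B^2)z+\chi_B\Phi_j(\chi_Bz),$$
and the filtered blocks tile the box, so the product of the factors $1-\chi_B^2$ vanishes identically. Thus $v$ is a sum of convolutions of bounded functions, multiplied by cutoffs, with at most $C$ terms at each point. Only levels up to $j$ contribute on a cell of level $j$. Hence $v$ is smooth, and on such a cell
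$$|\partial^kv|\le C\,b_{j+1}^{-k}\tag{6}$$
for each fixed $k$. The constants do not deteriorate from step to step.

If the values of $v$ lie near $U$, the $k$th Taylor coefficient is $O(b_{j+1}^{-k})$, and $V$ also obeys (6). The residual $R$ of $V$ in Eq. (1) vanishes to order $m$ at the start of the step, so $|R|\le C\tau^mb_{J+1}^{-m-1}$. Its integral over the step is $O(K^{-m})$, as is the interpolation error.

The sweep can be computed to the same accuracy. Consider a cell of the common refinement of the old mesh and the part of the new mesh built so far. Every function that occurs has the form $zf_1+f_2$ there, where $z$ is the old polynomial and the $f_i$ are smooth on $K$ times the cell size. It is therefore within $O(K^{-m})$ of a polynomial of degree below $2m$ in each coordinate. Gauss quadrature and interpolation with $2m$ nodes per direction then give the convolutions, the norms in rule 2, and the terms of $V$, all with error $O(K^{-m})$.

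Each convolution is evaluated at the nodes of the $27K^6$ level $j$ cells in $B^+$, and interpolated to any finer cells. Since each cell lies in at most $C$ of the cubes $B^+$, a step costs $CK^6$ operations per cell of the old and new meshes. We define $v$ and $V$ by the exact formulas, using the refinement decisions actually made, and include the quadrature errors in the interpolation error. We set $\theta_0=K^{1-m}$, so that all these errors are below $\theta_0/2$. In particular, the true value of $\|\mathcal F_Bz-z\|$ is at most $2\theta_B$ for a tested block that is filtered, and at least $\theta_B/2$ for one that is flagged.

We next need two stability estimates with a weight $w>0$. The first concerns the filter. Suppose that $|\partial^k\log w|\le Cb_j^{-k}$ for $1\le k\le m$ on the cube of side $4b_j$ about $B$. Then
$$\|w\,\mathcal F_Be\|\le(1+CK^{-2m})\,\|we\|\tag{7}$$
for every $e$. To prove this, subtract a constant from $\log w$ and cut it off outside $B^+$, so that the derivative bounds hold on $\mathbb R^3$. Put $y=\chi_Bwe$ and $\Phi^w=w\Phi_jw^{-1}$. Since $\chi_B\le1$,
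$$\|we-\chi_B(1-\Phi^w)y\|^2\le\|we\|^2-\|y\|^2+\|\Phi^wy\|^2 .$$
Following Davies [18], let $f(s)=w\exp(-sD)w^{-1}y$. Then
$$\frac d{ds}\|f\|^2=-2\sum_i\big\langle w^{-1}\partial_i^m(wf),\;w\,\partial_i^m(w^{-1}f)\big\rangle .$$
Each entry of the inner product equals $\partial_i^mf$ plus terms bounded by $Cb_j^{k-m}|\partial_i^kf|$ with $k<m$. For any $\epsilon>0$, interpolation gives
$$b_j^{k-m}\|\partial_i^kf\|\le\epsilon\|\partial_i^mf\|+C_\epsilon b_j^{-m}\|f\| .$$
Taking $\epsilon$ small, we obtain $d\|f\|^2/ds\le Cb_j^{-2m}\|f\|^2$. Integration up to $s=b_{j+1}^{2m}$ gives $\|\Phi^wy\|^2\le(1+CK^{-2m})\|y\|^2$, and (7) follows.

We also have $1-\Phi_j=\int_0^{b_{j+1}^{2m}}\exp(-sD)D\,ds$. Consequently, if $|\partial^ku|\le Cb_j^{-k}$ on $B^+$ for $k\le2m$, then
$$|\mathcal F_Bu-u|\le CK^{-2m}\le\theta_0 .\tag{8}$$

The second estimate concerns the evolution of $e=V-u$, which satisfies
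$$\partial_te=S^i(u)\partial_ie+[S^i(V)-S^i(u)]\partial_iV+Q(V)-Q(u)+R .$$
Let $w$ be a constant multiple of $\exp(-\psi)$, where $\partial_t\psi\ge c(t,x,\nabla\psi)-\|\partial u\|_\infty$. Multiply by $w^2e$ and integrate by parts. The terms containing $\psi$ are $w^2[-\partial_t\psi\,|e|^2+e\cdot S^ie\,\partial_i\psi]$, which is at most $\|\partial u\|_\infty w^2|e|^2$. As long as $e$ is small in $C^1$, we find
$$\frac d{dt}\|we\|\le C_0(1+\|\partial u\|_\infty)\|we\|+\|wR\| .\tag{9}$$
The constant $C_0$ depends only on the system and on $U$. In particular, it is independent of $m$ and $\psi$.

From now on $e$ denotes the error at any stage of a run. A run contains at most $K^{4J+3}$ filter applications, Taylor steps and interpolations. If $2m>4J+3$, the factors in (7) have product at most 2. By (2), those arising from (9) have product at most $CK^{C_0\Gamma J}$. Therefore, if each stage adds at most $2\varepsilon$ to $\|we\|$ apart from these factors, then
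$$\|we\|\le K^p\varepsilon,\qquad p=4J+4+C_0\Gamma J .\tag{10}$$
We can now fix the parameters. Choose $J>1+20/\eta$, and set
$$\kappa=p+1,\qquad\theta_{\max}=K^{10GJ\kappa}\theta_0 .$$
Since $p$ and $\kappa$ do not depend on $m$, we may take $m$ so large that $K^p\theta_{\max}\le K^{-q}$, where $q=5J+6+4JM$.

Part (a) follows by taking $w=1$. A filter on a level $j<J$ changes $z$ by at most $2\theta_{\max}$ in norm. On level $J$ we use (7) and (8), which apply because $b_J\le\lambda$. Then (10) gives $\|e\|\le K^{-q}$. By (2) and (6), $\|V-u\|_{C^2}\le CK^{2J+2}$, and the Gagliardo–Nirenberg inequality yields
$$\|V-u\|_{C^1}\le C\|V-u\|^{2/7}\|V-u\|_{C^2}^{5/7}\le CK^{-2/7}\,n^{-M}.\tag{11}$$
The same bound holds for $v-u$ before the Taylor step is taken. It shows that $v$ lies near $U$, that $e$ is small in $C^1$, and that the next $z$ is bounded. Induction over the steps, with continuity within each step, thus justifies the assumptions made above and proves (a).

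This argument applies to every run up to the moment it is abandoned. It also applies to the unigrid run in which all blocks are kept refined. The adaptive solution therefore tracks the fine unigrid solution to within $2n^{-M}$.

The main task in part (b) is to show that a run with $\ell\ge H$ is never abandoned. We do this by constructing an envelope for the tolerances that increases along causal curves. It is used only in the proof, and is related to the ghost weights of Alinhac [19].

Let $\sigma(y)$ equal $0$ for $y\le-1$, $1+y$ for $|y|\le1$, and $2$ for $y\ge1$. Let $\rho$ run over $\ell,2\ell,4\ell,\dots$, up to the first value exceeding 1. There are at most $\log_2n+2$ such values. With $\omega_\rho$ a standard nonnegative spatial mollifier of radius $\rho/K$, define
$$\psi=3\kappa\sum_{a,\rho}\omega_\rho*\sigma(\varphi_a/\rho),\qquad\Theta=K^\kappa\theta_0\exp\psi .$$
Since $0\le\psi\le6\kappa G(\log_2n+2)\le9\kappa GJ\log K$, we have
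$$K^\kappa\theta_0\le\Theta\le\theta_{\max}.\tag{12}$$

The weight $w=1/\Theta$ is admissible in (9). Each function $f=\sigma(\varphi_a/\rho)$ obeys $\partial_tf\ge c(t,x,\nabla f)$ and $|\nabla f|\le C/\rho$. The function $c$ is convex and positively homogeneous in $\xi$, and is Lipschitz in $x$ with constant $C\|\partial u\|_\infty|\xi|$. Jensen's inequality then gives
$$\partial_t(\omega_\rho*f)\ge c(t,x,\nabla\omega_\rho*f)-C\|\partial u\|_\infty/K .$$
Summing, and using the subadditivity of $c$ and $\log n\ll K$, we obtain the required inequality for $\psi$.

A term of $\psi$ is locally constant in $x$ unless $|\varphi_a|\le2\rho$, in which case $\rho\ge(\ell+\delta)/3$. Summing a geometric series gives
$$|\partial^k\psi|\le C\,[K/(\ell+\delta)]^k\qquad(1\le k\le m).\tag{13}$$

Call a block of level $j<J$ *near* at time $t$ if $\delta<2s_j$ at its center, and call all other blocks *far*. For a far block with $j<J$, we have $\delta\ge s_j\ge\max(\ell,Kb_j)$ on the cube of side $4b_j$. On level $J$ we have $\ell\ge\lambda\ge Kb_J$. In both cases (2), (4) and (13) show that (7) and (8) apply, with $w=1/\Theta$.

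For near blocks we use the waiting time in rule 1. We claim that if $B$ is near at time $t$, and $0\le t'\le t-Ks_j$, then
$$\min_{B^+}\Theta(t)\ge K^\kappa\max_{B^+}\Theta(t').\tag{14}$$
Mollification changes $\psi$ by at most $C(\log n)/K\le1$. So we may work with $3\kappa\sum_a\Sigma(\varphi_a)$, where $\Sigma(y)=\sum_\rho\sigma(y/\rho)$. The function $\Sigma$ is nondecreasing. For $|y|\le1$, the term with the smallest $\rho>|y|$ shows that $\Sigma'(y)\ge1/[2(\ell+|y|)]$.

Take any $x,x'\in B^+$. By (3), $\varphi_a(t,x)\ge\varphi_a(t',x')$ for every $a$. For the front that makes $B$ near, we have in addition
$$\varphi_a(t,x)\ge-3s_j,\qquad\varphi_a(t',x')\le-Ks_j/C ,$$
where we may take $C\ge1$. Since $\ell\le s_j$ and $Ks_j\le1$, this front increases $\Sigma$ by at least
$$\int_{3s_j}^{Ks_j/C}\frac{dy}{2(\ell+y)}\ge\frac12\log\frac K{4C}.$$
Multiplying by $3\kappa$ and allowing for the mollification leaves at least $\kappa\log K$, which proves (14).

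We now prove two statements together, by induction over the stages of the run:

(i) $\|e/\Theta\|\le1/K$.

(ii) Just after a block $B$ is flagged at time $t$, its tolerance satisfies $\theta_B\le\max_{B^+}\Theta(t)$.

Suppose a near block is tested at time $t$. Either its tolerance is still $\theta_0$, or it was last flagged at some $t'\le t-Ks_j$. By (12) in the first case, and by (ii) and (14) in the second,
$$\theta_B\le K^{-\kappa}\min_{B^+}\Theta(t).\tag{15}$$
If this block is filtered, it adds at most $2K^{-\kappa}$ to $\|e/\Theta\|$. Far filters, Taylor steps and interpolations each add at most $\theta_0/\min\Theta\le K^{-\kappa}$, apart from the factors in (7) and (9). The smallness needed for (9) is supplied by (11). Thus (10) gives (i), because $p-\kappa=-1$.

If a near block is flagged, (ii) follows at once from (15). If a far block is flagged, we use $\|(\mathcal F_B-1)e\|\le\|\chi_Be\|$, together with (8), (12) and (i), to find
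$$\tfrac12\theta_B\le\|\chi_Be\|+\theta_0\le(2/K)\max_{B^+}\Theta(t).$$
The doubled tolerance again obeys (ii), and the induction is complete. By (12), no tolerance exceeds $\theta_{\max}$, so the run reaches time $T$. Noise may cause a block to be flagged, but it cannot push the tolerance above the envelope.

It remains to count the operations in any run, whether or not it is completed. During its lifetime a block is flagged at most $1+\log_2(\theta_{\max}/\theta_0)\le C\log K$ times, and it is created anew only when its parent is flagged. Each of the $K^{3j}$ positions on level $j$ is therefore flagged at most $(C\log K)^j$ times. One flag keeps $K^3$ children active for at most $2Ks_j/\tau$ steps. Since $\ell\ge K^{1-J}$, we have $K^{3j}s_j\le2K^{3J-2}\ell$ for $j<J$. The number of active blocks, summed over all steps, is then at most
$$C(\log K)^JK^{4J+4}\ell ,$$
which also covers the level 1 blocks. Each block brings at most $27K^6$ cells, at $CK^6$ operations per cell. The initial uniform mesh costs a further $CK^{3J+12}\le CK^{4J+11}\ell$ operations. Using $K^{J-1}\le Cn$, the run costs at most
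$$C(\log K)^JK^{4J+16}\ell\le C(\log n)^J\,n^{4+20/(J-1)}\,\ell .$$
The algorithm stops no later than the first run with $\ell\ge H$, so the trial widths sum to at most $4H$. Our choice of $J$ gives the total $Hn^{4+\eta}$, and the theorem is proved.

These savings are essentially the largest available. A unigrid run with spacing and timestep $O(\lambda)$ makes at least of order $n^4$ cell updates. A wave train of width $H$ crossing the box occupies a spacetime volume of order $H$. Any mesh that resolves it with such cells and steps therefore makes at least of order $Hn^4$ updates.

For $H=\lambda$, the exponent 3 is a lower bound for every deterministic algorithm that samples the data at points and meets (a) on our class of solutions of Eq. (1). That class contains flat space. By the estimates given for the Teukolsky example, which did not use the constraints, it also contains pulses with $|P|$ of order $c_0$ whose data are supported in an arbitrary ball of radius $\lambda$. An algorithm that takes $o(n^3)$ samples of flat data misses one such ball entirely. It returns the same answer for flat space and for that pulse, and so violates (a) for one of them.

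Several questions remain. The theorem is asymptotic, and its order $m$ and refinement ratio $K$ are far larger than those of production codes, so the practical value of the criterion must be tested numerically. Condition (2) restricts the second derivatives of the metric, and we have verified it for Teukolsky waves only when $A\le c_0\lambda/L$. Black hole sources, the BSSN system and outer boundaries are not covered. When the waves come from one known center, adapted coordinates such as hyperboloidal layers [20] can be cheaper than any Cartesian mesh. It would be interesting to combine such coordinates, and moving boxes around the sources, with the criterion introduced here.

---

[1] W. K. Black, D. Neilsen, E. W. Hirschmann, and D. F. Van Komen, arXiv:2607.26359, and references therein.

[2] M. J. Berger and J. Oliger, J. Comput. Phys. **53**, 484 (1984).

[3] M. W. Choptuik, Phys. Rev. Lett. **70**, 9 (1993).

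[4] K. C. B. New, D.-I. Choi, J. M. Centrella, P. MacNeice, M. F. Huq, and K. Olson, arXiv:gr-qc/0007045.

[5] S. A. Teukolsky, Phys. Rev. D **26**, 745 (1982).

[6] D.-I. Choi, J. D. Brown, B. Imbiriba, J. Centrella, and P. MacNeice, J. Comput. Phys. **193**, 398 (2004).

[7] L. Lehner, S. L. Liebling, and O. Reula, arXiv:gr-qc/0510111.

[8] M. Radia et al., arXiv:2112.10567.

[9] A. Rashti et al., arXiv:2312.05438.

[10] A. Cohen, S. M. Kaber, S. Müller, and M. Postel, Math. Comp. **72**, 183 (2003).

[11] A. Harten, Commun. Pure Appl. Math. **48**, 1305 (1995).

[12] M. J. Grote, O. Lakkis, and C. S. Santos, arXiv:2507.11193.

[13] A. Cohen, W. Dahmen, and R. DeVore, Math. Comp. **70**, 27 (2001).

[14] M. Feischl, J. Nick, and D. Niederkofler, arXiv:2611.30398.

[15] A. E. Fischer and J. E. Marsden, Commun. Math. Phys. **28**, 1 (1972).

[16] S. Klainerman, Commun. Pure Appl. Math. **38**, 321 (1985); C. D. Sogge, *Lectures on Non-Linear Wave Equations*, 2nd ed. (International Press, 2008), Chap. II.

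[17] H.-O. Kreiss and J. Oliger, *Methods for the Approximate Solution of Time Dependent Problems*, GARP Publication Series No. 10 (1973).

[18] E. B. Davies, J. Funct. Anal. **132**, 141 (1995).

[19] S. Alinhac, Invent. Math. **145**, 597 (2001).

[20] A. Zenginoğlu, J. Comput. Phys. **230**, 2286 (2011).
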